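\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[A short proof of stability of concentration]
{A short proof of stability of concentration in the Paley--Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zelent's stability theorem for
concentration in the Paley--Wiener space. A change of variables
turns an arbitrary set into an interval and keeps densities
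band-limited. It shows that the density of a nearly optimal
function is close to an average of translates of the squared first
prolate spheroidal wave function, and the theorem follows by
integration. The proof uses no compactness argument and gives an
effective constant. The optimality of intervals and the description
of the equality cases are obtained along the way instead of being
assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The concentration problem}
We work in the Paley--Wiener space
\[
PW=\left\{f\in L^2(\R):\supp\widehat f\subset[-1/2,1/2]\right\},
\qquad
\widehat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\,dx.
\]
The concentration problem asks how much of the energy of a function
in $PW$ can lie on a set of prescribed measure $s>0$. For the
interval $I_s=(-s/2,s/2)$ the answer is due to Slepian and Pollak
\cite{SP}. The number
\[
\lambda_0(s)=\max_{f\in PW,\ \|f\|_2=1}\int_{I_s}|f|^2\,dx
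\]
lies in $(0,1)$, and the maximizer is unique up to a phase. It is
the first prolate spheroidal wave function $\psi_s$, which we take
real and even, with $\|\psi_s\|_2=1$ and $\psi_s(0)>0$.

Donoho and Stark \cite{DS89} conjectured that no other set does
better:
\begin{equation}
\int_E|f|^2\,dx\le\lambda_0(s)\|f\|_2^2,
\qquad f\in PW,\quad |E|=s.
\label{eq:interval}
\end{equation}
They proved this for $s\le0.8$ in \cite{DS93}, and Abreu and
Speckbacher \cite{AS} settled the general case. The first version
of \cite{AS} treats trigonometric polynomials by a second variation
argument and then passes to a limit. A later version deduces
\eqref{eq:interval} from a theorem on de Branges spaces.

Zelent \cite{Z} showed that \eqref{eq:interval} is stable, and we
use his notation. For $\|f\|_2=1$ and $|E|=s$, the concentration
deficit and the distance to the optimizers centered at $a\in\R$ are
\[
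\Delta(f,E)=\lambda_0(s)-\int_E|f|^2\,dx,
\qquad
d_a(f)=\inf_{\theta\in\R}\|f-e^{i\theta}\psi_s(\cdot-a)\|_2.
\]
The set is measured by the weighted discrepancy
\[
D_a(E)=\lambda_0(s)-\int_E\psi_s(x-a)^2\,dx,
\qquad
\mathcal D(E)=\inf_{a\in\R}D_a(E).
\]
The last integral is a nonnegative continuous function of $a$ that
vanishes at infinity, so the infimum is attained. A point $a_E$ at
which it is attained is an \emph{optimal center} of $E$.

\subsection{The main result}
Our purpose is to give a simpler proof of \cite[Theorem 1]{Z}.

\begin{theorem}[Global stability]
\label{thm:main}
Let $s>0$. There is a constant $C_s>0$ with the following property.
If $E\subset\R$ is measurable with $|E|=s$, if $a_E$ is any optimal
center of $E$, and if $f\in PW$ has $\|f\|_2=1$, then
\begin{equation}
\mathcal D(E)+d_{a_E}(f)^2\le C_s\Delta(f,E)
\label{eq:main}
\end{equation}
and
\begin{equation}
\left(\frac{|E\triangle(I_s+a_E)|}{s}\right)^2+d_{a_E}(f)^2
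\le C_s\Delta(f,E).
\label{eq:main-measure}
\end{equation}
\end{theorem}

Earlier results of this type were proved by G\'omez, Guerra, Ramos
and Tilli \cite{GGRT} for the Faber--Krahn inequality of Nicola and
Tilli \cite{NT}, and by Garc\'ia-Ferrero and Ortega-Cerd\`a
\cite{GO} for polynomials.

The proof in \cite{Z} takes two results as input: the inequality
\eqref{eq:interval}, and the description of its equality cases. For
the second it refers to an adaptation of \cite{AS} that is not
written out. It then proves a local estimate and makes it global by
applying a compactness argument to top eigenfunctions of the
localization operators of the sets.

The proof below needs neither input and has no separate local and
global stages. It also gives a formula for $C_s$ in terms of
quantities attached to the interval alone; see \eqref{eq:constant}.
From \cite{Z} we keep the use of the spectral gap of the interval,
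the comparison of $D_a(E)$ with the symmetric difference
(Lemma~\ref{lem:set}, proved here in full), and the observation that
a first-order term vanishes at an optimal center. We recover
\eqref{eq:interval} in passing, but make no claim of priority for
this by-product.

\subsection{Classical tools and the proof strategy}
From now on $s$ is fixed, and
\[
r=s/2,\qquad I=I_s,\qquad \lambda_0=\lambda_0(s),\qquad
\psi=\psi_s,\qquad u=\psi^2.
\]
We quote three groups of classical facts.

\medskip\noindent
\emph{Prolate functions} \cite[Sections III and V]{SP}.
The function $\psi$ is entire, has no zeros in $I$, and satisfies,
for a real constant $\chi$,
\begin{equation}
\bigl((x^2-r^2)\psi'\bigr)'+(\pi^2x^2-\chi)\psi=0.
\label{eq:ode}
\end{equation}
The form $\int_I|g|^2$ defines a compact positive operator on $PW$
whose largest eigenvalue $\lambda_0$ is simple, with eigenfunction
$\psi$. If $\gamma\in(0,1)$ is the gap between its two largest
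eigenvalues, then
\begin{equation}
\lambda_0\|g\|_2^2-\int_I|g|^2\,dx
\ge\gamma\,\|g-\langle g,\psi\rangle\psi\|_2^2,
\qquad g\in PW.
\label{eq:gap}
\end{equation}

\medskip\noindent
\emph{Fej\'er--Riesz factorization on the line} \cite{BK},
\cite[Section 7.5]{Boas}.
If $\nu$ is a finite positive measure on $\R$ and
$\widehat\nu(\xi)=0$ for $|\xi|\ge1$, then $d\nu=|g|^2\,dx$ for some
$g\in PW$.

\medskip\noindent
\emph{The upper half-plane} $\mathbb C_+$
\cite[Chapters I and II]{Gar}.
A holomorphic map $F:\mathbb C_+\to\mathbb C_+$ has finite
nontangential limits almost everywhere. By the Herglotz
representation, $\im F(z)\ge c\im z$, where
$c=\lim_{y\to\infty}F(iy)/(iy)$. The Poisson integral of a bounded
function converges to that function nontangentially almost
everywhere. The Hardy space $H^2$, which consists of the functions
in $L^2(\R)$ with spectrum in $[0,\infty)$, is invariant under
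multiplication by bounded holomorphic functions on $\mathbb C_+$.

\medskip
The main step is to find a probability measure $\mu$ such that
\[
|f|^2=u*\mu+O\bigl(\Delta(f,E)^{1/2}\bigr)
\]
uniformly on $\R$. To see where $\mu$ comes from, regard $x$ as a
random variable with density $|f|^2$. We construct a map $\phi$ such
that $\phi(x)\in I$ exactly when $x\in E$, and such that $\phi(x)$
again has a band-limited density. By \eqref{eq:gap} this density is
close to $u$. The same holds after reweighting by low-frequency
functions of $x-\phi(x)$, so the two terms of
$x=\phi(x)+(x-\phi(x))$ are nearly independent at low frequencies.
We take for $\mu$ the law of the second term.

The map $\phi$ itself is classical. For a finite union of intervals
it is one of Boole's transformations \cite{Boole}. In general it is
a measure-preserving inner function of the kind studied by Letac
\cite{Let}, and its construction from the Cauchy transform of
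$\one_E$ is familiar from proofs of the Stein--Weiss identity
\cite{SW}. Pushing densities forward by an inner function is the
idea behind the Aleksandrov operator; see \cite{CMR}.

We prove the averaging estimate in Section~\ref{sec:average} and
deduce the theorem in Section~\ref{sec:global}.
Section~\ref{sec:equality} records the equality cases.

\section{The averaging estimate}
\label{sec:average}

\begin{prop}[Averages of optimal densities]
\label{prop:average}
Let $E\subset\R$ be measurable with $|E|=s$, and let $f\in PW$ have
$\|f\|_2=1$. Then $\Delta(f,E)\ge0$, and there is a probability
measure $\mu$ on $\R$ such that
\begin{equation}
\bigl\||f|^2-u*\mu\bigr\|_\infty\le12\sqrt{\Delta(f,E)/\gamma}.
\label{eq:average}
\end{equation}
\end{prop}

\begin{proof}
Write $\Delta=\Delta(f,E)$.

\medskip\noindent
\textbf{Step 1: turn the set into an interval.}
For $z\in\mathbb C_+$ put
\[
G(z)=\int_E\frac{dx}{x-z},
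\qquad
\phi(z)=r\,\frac{1+e^{G(z)}}{1-e^{G(z)}},
\qquad
v(z)=\phi(z)-z.
\]
The function $\im G$ is $\pi$ times the Poisson integral of
$\one_E$, so $0<\im G<\pi$. Hence $e^G$ and $\phi$ map $\mathbb C_+$
into itself. By dominated convergence $iyG(iy)\to-s$ as
$y\to\infty$, which gives $\phi(iy)/(iy)\to1$. Therefore
\begin{equation}
\im v\ge0\quad\text{in }\mathbb C_+.
\label{eq:herglotz}
\end{equation}
At almost every $x\in\R$ the boundary values $G(x)$ and $\phi(x)$
are finite and $\im G(x)=\pi\one_E(x)$. Thus $e^{G(x)}$ is negative
on $E$ and positive off $E$. It follows that $\phi$ is real almost
everywhere, and that
\begin{equation}
\phi^{-1}(I)=E\quad\text{up to a null set}.
\label{eq:preimage}
\end{equation}
Let $\mu$ be the image of the measure $|f|^2\,dx$ under
$x\mapsto-v(x)$.

\medskip\noindent
\textbf{Step 2: push the density forward.}
Fix $t\in[-1,1]$. For $\omega\in\{1,i,-1,-i\}$ define the weight
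\[
W_\omega=1+\re\bigl(\overline\omega\,e^{2\pi itv}\bigr)\ge0,
\]
and let $\nu_\omega$ be the image of $W_\omega|f|^2\,dx$ under
$\phi$. We claim that $\widehat{\nu_\omega}(\xi)=0$ for $|\xi|\ge1$.
Since $\nu_\omega$ is real, it is enough to consider
\[
\widehat{\nu_\omega}(-\xi)
=\int_\R W_\omega|f|^2e^{2\pi i\xi\phi}\,dx,
\qquad \xi\ge1.
\]
This is a linear combination of the integrals
\[
\int_\R\bigl(fe^{\pi i\xi x}\bigr)
\bigl(\overline fe^{\pi i\xi x}\bigr)
e^{2\pi i(\xi+\beta)v}\,dx,
\qquad \beta\in\{0,t,-t\}.
\]
The first two factors are in $H^2$. The third is bounded and
holomorphic in $\mathbb C_+$, by \eqref{eq:herglotz} and because
$\xi+\beta\ge0$. The integrand is thus a product of two $H^2$
functions, and its integral is zero by Plancherel's theorem. This
proves the claim.

\medskip\noindent
\textbf{Step 3: apply the gap inequality.}
By factorization, $d\nu_\omega=|g_\omega|^2\,dx$ with
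$g_\omega\in PW$. Write $g_\omega=c_\omega\psi+h_\omega$ with
$h_\omega\perp\psi$. Then \eqref{eq:gap} and \eqref{eq:preimage}
give
\[
\gamma\|h_\omega\|_2^2
\le\lambda_0\nu_\omega(\R)-\nu_\omega(I)
=\int_\R(\lambda_0-\one_E)W_\omega|f|^2\,dx.
\]
Since $\sum_\omega W_\omega=4$, we obtain
\begin{equation}
\sum_\omega\|g_\omega\|_2^2=4,
\qquad
\gamma\sum_\omega\|h_\omega\|_2^2\le4\Delta.
\label{eq:sums}
\end{equation}
In particular $\Delta\ge0$. Moreover,
\[
|g_\omega|^2-\|g_\omega\|_2^2\,u
=h_\omega\overline{g_\omega}+c_\omega\psi\,\overline{h_\omega}
-\|h_\omega\|_2^2\,u,
\]
and each term on the right has $L^1$ norm at most
$\|g_\omega\|_2\|h_\omega\|_2$. Hence
\begin{equation}
\bigl|\widehat{\nu_\omega}(t)-\nu_\omega(\R)\widehat u(t)\bigr|
\le3\|g_\omega\|_2\|h_\omega\|_2.
\label{eq:each}
\end{equation}

\medskip\noindent
\textbf{Step 4: polarize.}
We have $\frac12\sum_\omega\omega W_\omega=e^{2\pi itv}$ and
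$\phi(x)-v(x)=x$. Consequently,
\[
\frac12\sum_\omega\omega\,\widehat{\nu_\omega}(t)
=\widehat{|f|^2}(t),
\qquad
\frac12\sum_\omega\omega\,\nu_\omega(\R)=\widehat\mu(t).
\]
By \eqref{eq:each}, the Cauchy--Schwarz inequality and
\eqref{eq:sums},
\[
\Bigl|\widehat{|f|^2}(t)-\widehat\mu(t)\widehat u(t)\Bigr|
\le\frac32\sum_\omega\|g_\omega\|_2\|h_\omega\|_2
\le6\sqrt{\Delta/\gamma}.
\]
This holds for every $t\in[-1,1]$, and the left side vanishes for
all other $t$. Fourier inversion gives \eqref{eq:average}.
\end{proof}

\section{From averaging to global stability}
\label{sec:global}

We first compare the discrepancy with the symmetric difference. The
lemma and the last paragraph of its proof follow \cite{Z}. The
required properties of $\psi$ are classical, and we check them with
Sonin's method \cite[Section 7.31]{Sz}.

\begin{lemma}[Symmetric difference]
\label{lem:set}
The number
\[
\kappa=\inf_{x\ne\pm r}
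\frac{|u(x)-u(r)|}{\min\{s,\dist(x,\partial I)\}}
\]
is positive. With $K=16/\kappa$, we have
\begin{equation}
|E\triangle(I+a)|^2\le KD_a(E)
\qquad\text{whenever } |E|=s \text{ and } a\in\R.
\label{eq:set}
\end{equation}
\end{lemma}

\begin{proof}
Put $p=x^2-r^2$ and $q=\pi^2x^2-\chi$. Since $\psi'(0)=0$, equation
\eqref{eq:ode} gives
\[
p(x)\psi'(x)=-\int_0^xq\psi\,dy.
\]
The integral vanishes at $x=r$, while $\psi>0$ and $q$ increases
strictly on $[0,r)$. So $q$ changes sign in $(0,r)$, and the
integral is negative for $0<x<r$. Thus $\psi'<0$ on $(0,r)$ and
$q>0$ on $[r,\infty)$. On $[r,\infty)$ the function
$S=\psi^2+p(\psi')^2/q$ has derivative $-(pq)'(\psi'/q)^2$, and so
decreases strictly. Hence
\[
u(x)\le S(x)<S(r)=u(r),\qquad x>r.
\]
In particular $\psi(r)>0$, and \eqref{eq:ode} gives
$2r\psi'(r)=-q(r)\psi(r)<0$. We conclude that the even function
$u-u(r)$ is positive on $I$, negative outside $[-r,r]$, and has
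simple zeros at $\pm r$. It tends to $-u(r)<0$ at infinity, so
$\kappa>0$.

For \eqref{eq:set}, translate so that $a=0$, and put
$m=|E\triangle I|\le2s$. The points within distance $m/8$ of
$\partial I$ form a set of measure at most $m/2$. Since $|E|=|I|$,
\[
D_0(E)=\int_\R(\one_I-\one_E)(u-u(r))\,dx
=\int_{E\triangle I}|u-u(r)|\,dx
\ge\frac m2\cdot\frac{\kappa m}8.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation we may assume that $a_E=0$. Write
\[
\Delta=\Delta(f,E),\qquad
\mathcal D=\mathcal D(E)=D_0(E),\qquad
m=|E\triangle I|,\qquad
\varepsilon=12\sqrt{\Delta/\gamma}.
\]

\medskip\noindent
\textbf{Step 1: estimate a single translate.}
Consider
\[
\Gamma(a)=\int_\R(\one_I-\one_E)(x)\,u(x-a)\,dx=D_a(E)-D_a(I).
\]
Since $\widehat u$ is supported in $[-1,1]$ and
$\|\widehat u\|_1\le\|\widehat\psi\|_1^2\le1$, we have $0\le u\le1$
and $\|u^{(j)}\|_\infty\le(2\pi)^j$. So $D_a(E)$ and $D_a(I)$ are
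smooth in $a$, and $|\Gamma''|\le4\pi^2m$. Both are minimal at
$a=0$, which gives $\Gamma(0)=\mathcal D$ and $\Gamma'(0)=0$.
Therefore, with $L=\max\{2\pi^2,s^{-2}\}$,
\[
|\Gamma(a)-\mathcal D|\le m\min\{1,2\pi^2a^2\}
\le Lm\min\{s,|a|\}^2.
\]
By \eqref{eq:set} and $D_0(E)\le D_a(E)$,
\[
2\min\{s,|a|\}=|I\triangle(I+a)|
\le|E\triangle I|+|E\triangle(I+a)|\le2\sqrt{KD_a(E)}.
\]
Hence
\begin{equation}
\mathcal D\le\Gamma(a)+LKm\,D_a(E),\qquad a\in\R.
\label{eq:translate}
\end{equation}

\medskip\noindent
\textbf{Step 2: average over the translates.}
Take $\mu$ from Proposition~\ref{prop:average}. By Fubini's theorem
and \eqref{eq:average},
\begin{align*}
\int_\R\Gamma(a)\,d\mu(a)
&=\int_\R(\one_I-\one_E)(u*\mu)\,dx
\le\Delta-\Delta(f,I)+m\varepsilon,\\
\int_\R D_a(E)\,d\mu(a)
&=\lambda_0-\int_Eu*\mu\,dx\le\Delta+s\varepsilon.
\end{align*}
Integrate \eqref{eq:translate} against $\mu$, and use
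$\Delta\le\sqrt\Delta$ and $m^2\le K\mathcal D$. With
$B=LK+12(1+sLK)/\sqrt\gamma$, the result is
\[
\mathcal D+\Delta(f,I)\le\Delta+Bm\sqrt\Delta
\le\Delta+\tfrac12\mathcal D+\tfrac12KB^2\Delta.
\]
By \eqref{eq:gap},
\[
\gamma\,d_0(f)^2=2\gamma\bigl(1-|\langle f,\psi\rangle|\bigr)
\le2\gamma\bigl(1-|\langle f,\psi\rangle|^2\bigr)\le2\Delta(f,I).
\]
Thus $\mathcal D+\gamma\,d_0(f)^2\le(2+KB^2)\Delta$. Since
$\gamma<1$ and $m^2\le K\mathcal D$, both \eqref{eq:main} and
\eqref{eq:main-measure} hold with
\begin{equation}
C_s=(2+KB^2)\max\{\gamma^{-1},Ks^{-2}\}.
\label{eq:constant}
\end{equation}
This completes the proof.
\end{proof}

\section{Equality and the square-root exponent}
\label{sec:equality}

The assertion $\Delta(f,E)\ge0$ of Proposition~\ref{prop:average} is
the inequality \eqref{eq:interval}. If a nonzero $f$ gives equality
there, then \eqref{eq:main-measure}, applied to $f/\|f\|_2$, shows
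that $E=I_s+a_E$ up to a null set and that $f$ is a multiple of
$\psi_s(\cdot-a_E)$. This is the equality characterization used as
an input in \cite{Z}.

The theorem bounds $d_{a_E}(f)$ by a multiple of
$\Delta(f,E)^{1/2}$. It is shown in \cite[Section 4]{Z}, by
perturbing $\psi_s$ in the direction of the second prolate function,
that no larger exponent is possible. We have not tried to optimize
the dependence of \eqref{eq:constant} on $s$.

\end{document}
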